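\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\real}{\mathbb{R}}
\newcommand{\rational}{\mathbb{Q}}
\newcommand{\integer}{\mathbb{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ip}[2]{\langle #1 \mid #2 \rangle}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
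\theoremstyle{definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rems}[equation]{Remarks}

\title[Horospherical exponents of lattices]{The spectrum of horospherical exponents of a lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a lattice acting on a symmetric space $X$ of noncompact type, and let $\xi$ be a point at infinity. G.\,Avramidi and D.\,W.\,Morris proved that the orbits of $\Gamma$ enter every horoball based at $\xi$, provided that $\xi$ is not in the rational Tits building. We show that they do so at a linear rate, and we find the best possible constant. In fact, for each type of boundary point, we determine the set of all rates that occur. It is an explicit finite union of closed intervals. The same results hold for $S$-arithmetic groups over all global fields.
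\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\begin{defn}
Let an infinite group $\Gamma$ act properly by isometries on a proper $\mathrm{CAT}(0)$ space $X$ with basepoint $o$. For $\xi \in \partial X$, let $r_\xi$ be the unit-speed ray from $o$ to $\xi$, and put
$h_\xi(z) = \lim_{t \to \infty} \bigl( t - d(z, r_\xi(t)) \bigr)$.
The horoballs based at $\xi$ are the superlevel sets of $h_\xi$.
\begin{enumerate}
\item $\xi$ is a \emph{horospherical limit point} if $h_\xi$ is not bounded above on $\Gamma o$.
\item The \emph{horospherical exponent} of $\xi$ is
$$ \delta(\xi) = \limsup_{\gamma \in \Gamma,\ \gamma \to \infty} \frac{h_\xi(\gamma o)}{d(o, \gamma o)} .$$
\end{enumerate}
Neither notion changes if we move $o$ or pass to a subgroup of finite index.
\end{defn}

Let $\Gamma$ be an arithmetic subgroup of a connected, semisimple $\rational$-group $\GG$, and give the symmetric space $X$ of $\GG(\real)$ the metric that comes from the Killing form. Call $\xi$ \emph{rational} if it is on the boundary of a $\rational$-split flat. By a theorem of T.\,Hattori \cite{Hattori}, rational points are not horospherical limit points. Avramidi and Morris \cite[Thm.~1.3]{AM} proved that all other points are, and Morris and K.\,Wortman \cite{MW} extended this to $S$-arithmetic groups. Their proofs use the description of orbit closures of unipotent groups, and do not say how far out in the orbit one must go to reach a given horoball.

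We show that $\delta(\xi) > 0$ whenever $\xi$ is not rational, and we find all the values of $\delta$.

\begin{notation} \label{IntroNot}
Let
\begin{itemize}
\item $\fr \subseteq \fa$ be the Lie algebras of a maximal $\rational$-split torus and a maximal $\real$-split torus, with closed Weyl chambers $\fr^+ \subseteq \fa^+$,
\item $W$ be the Weyl group of $\fa$, and $\Delta$ be the set of simple $\rational$-roots,
\item $\fr_I^+$ be the face of $\fr^+$ on which the roots in $I$ vanish, for $I \subseteq \Delta$, and
\item $d_I(\nu) = \dist(\nu, \fr_I^+)$, for $\nu \in \fa$.
\end{itemize}
In subscripts, we write $\alpha$ for $\{\alpha\}$. The $\GG(\real)$-orbits in $\partial X$ correspond to the unit vectors in $\fa^+$, and the vector that corresponds to the orbit of $\xi$ is the \emph{type} of $\xi$.
\end{notation}

\begin{thm} \label{Main}
We have $\delta(\xi) = 0$ if and only if $\xi$ is rational. For every unit vector $\mu \in \fa^+$,
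$$ \{\, \delta(\xi) \mid \text{$\xi$ has type $\mu$} \,\}
= \bigcup_{\nu \in W\mu} \ \bigcup_{I \subseteq \Delta} \Bigl[\, \max_{\alpha \in I} d_\alpha(\nu), \ d_I(\nu) \Bigr] ,$$
where the term with $I = \emptyset$ means the single point $d_\emptyset(\nu)$. The union is unchanged if we use only the vectors $\nu$ whose orthogonal projection to $\fr$ is in $\fr^+$.
\end{thm}

If one of these intervals contains $0$, then $\nu \in \fr_I^+$, so the interval is $\{0\}$. Also, $d_\Delta(\nu) = 1$. Hence the union has a smallest positive element, which we call $\kappa(\mu)$. The gap between $0$ and $\kappa(\mu)$ has the following more precise form, in the style of Dirichlet's approximation theorem.

\begin{cor} \label{Dirichlet}
If $\xi$ has type $\mu$ and is not rational, then there is a constant $C$, such that
$$ h_\xi(\gamma o) \ge \kappa(\mu) \, d(o, \gamma o) - C $$
for infinitely many $\gamma \in \Gamma$. The points $\gamma o$ can be found in a bounded neighborhood of any given maximal flat that has $\xi$ on its boundary. For every $\Gamma$ and every $\mu$, the constant $\kappa(\mu)$ is best possible.
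\end{cor}

The formula is simpler when the rational and real ranks agree:

\begin{cor} \label{Split}
If $\fr = \fa$, then the set of values of $\delta$ on the points of type $\mu$ is
$$ \{0\} \cup \bigcup_{\emptyset \ne I \subseteq \Delta} \Bigl[\, \max_{\alpha \in I} |\mu^{\{\alpha\}}|, \ |\mu^I| \Bigr] ,$$
where $\mu^I$ is the orthogonal projection of $\mu$ to the span of $I$.
\end{cor}

For example, let $\Gamma = \SL_n(\integer)$. On the copy of the Grassmannian of $k$-planes in $\partial X$, the values of $\delta$ form the set
$$ \{0\} \cup \Bigl[ \sqrt{\tfrac{n}{2k(n-k)}}, \ 1 \Bigr] .$$
Other types can have several gaps.

\begin{cor} \label{Tits}
Let $\theta(\xi)$ be the smaller of $\pi/2$ and the Tits distance from $\xi$ to the set of rational points. Then $\delta(\xi) \le \sin \theta(\xi)$. Equality holds for every $\xi \in \partial X$ if and only if $|\Delta| \le 1$.
\end{cor}

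We obtain these results by relating $\delta$ to the speed at which geodesics leave compact subsets of $\Gamma \backslash X$. Define the \emph{escape rate} of $\xi$ to be
$$ e(\xi) = \liminf_{t \to \infty} \frac{d(r_\xi(t), \Gamma o)}{t} .$$

\begin{thm} \label{Transfer}
For every $\xi \in \partial X$, we have $\delta(\xi) = \sqrt{1 - e(\xi)^2}$.
\end{thm}

Thus, Theorem~\ref{Main} also lists all escape rates of geodesic rays of each type.

\begin{rems} \
\begin{enumerate}
\item All of the above is proved for $S$-arithmetic groups over global fields of any characteristic, with an arbitrary scaling of the metric on each irreducible factor of $X$. (Section~\ref{RootSect} defines $\fr$ and the rational points in that generality.) In particular, we recover the descriptions of the horospherical limit set in \cite{AM} and \cite{MW}, without using unipotent dynamics. Non-arithmetic lattices are treated in Section~\ref{NonarithSect}.

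\item L.\,Ji and R.\,MacPherson \cite{JM} identified the eventually distance-minimizing rays in $\Gamma \backslash X$, up to equivalence, with the rational points modulo $\Gamma$. Our results show that the much weaker condition $e(\xi) > \sqrt{1 - \kappa(\mu)^2}$ already forces $\xi$ to be rational. Corollary~\ref{Tits} may be compared with the results of \cite{Hattori} that relate limit sets to Tits neighborhoods of the rational building.

\item Section~\ref{UpperSect} follows the path that a ray traces in $\fr^+$, and uses the fact that the associated rational flag can only change near a wall. This idea comes from the parametric geometry of numbers \cite{SS}. See \cite{DFSU, Solan} for detailed results on $\SL_n(\integer)$, and \cite{Saxce} for the use of such paths for general arithmetic groups.

\item The nested-neighborhood construction in Section~\ref{ExistSect} is due to A.\,Khintchine \cite{Khintchine}. It was applied to homogeneous spaces by S.\,G.\,Dani \cite{Dani} and by B.\,Weiss \cite{Weiss}, who also studied rates of escape. A.\,Agin and Weiss \cite{AW} combined it with an intermediate-value argument along connected sets, to show that various Dirichlet spectra of matrices are intervals. Our intermediate-value argument is discrete: it moves a boundary point by rational elements of a torus.
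\end{enumerate}
\end{rems}

Section~\ref{PrelimSect} collects the facts we need about roots and reduction theory. Section~\ref{TransferSect} compares $\delta$ with $e$. Section~\ref{UpperSect} shows that $e(\xi)$ lies in one of finitely many explicit intervals. Section~\ref{ExistSect} shows that every point of these intervals occurs, and ends with the proofs of the results stated above.

\section{Preliminaries} \label{PrelimSect}

\begin{notation}
Until the end of Section~\ref{ExistSect},
\begin{itemize}
\item $Q$ is a global field, with absolute values normalized to satisfy the product formula,
\item $S$ is a finite, nonempty set of places that contains all the archimedean ones, and $\mathcal{O}_S$ is the ring of $S$-integers,
\item $\GG$ is a connected, semisimple $Q$-group, and $\Gamma \subset \GG(Q)$ is commensurable with $\GG(\mathcal{O}_S)$,
\item $G = \prod_{v \in S} \GG(Q_v)$, and similarly for each $Q$-subgroup of $\GG$,
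\item $X$ is the product of the symmetric spaces and Bruhat--Tits buildings of the groups $\GG(Q_v)$, for $v \in S$, with any scaling of the irreducible factors, and
\item $D(z) = d(z, \Gamma o)$ and $f_\xi(t) = D(r_\xi(t))$.
\end{itemize}
We assume $X$ is not a point. The group $G$ acts properly and cocompactly on $X$. We write $z \approx z'$ for $d(z,z') = O(1)$. In this section and in Lemma~\ref{FlatLem}, the implied constants depend only on the fixed data, unless we say otherwise.
\end{notation}

\subsection{Roots and rational points} \label{RootSect}

Let
\begin{itemize}
\item $\RR$ be a maximal $Q$-split torus in a minimal parabolic $Q$-subgroup $\PP$, with simple roots $\Delta$,
\item $\PP_I = \LL_I \NN_I$ be the standard parabolic $Q$-subgroup whose Levi factor $\LL_I \supseteq \RR$ has simple roots $I \subseteq \Delta$, so $\PP_\emptyset = \PP$,
\item $\TT \supseteq \RR$ be a maximal $Q$-torus that contains a maximal $Q_v$-split torus $\bA_v$ for each $v \in S$ (see \cite[\S7.1, Cor.~3]{PR} and \cite[\S3]{MW}),
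\item $A = \prod_v \bA_v(Q_v)$, with centralizer $Z$ and Weyl group $W$,
\item $B = ZU \subseteq P$ be a product of minimal parabolic subgroups of the groups $\GG(Q_v)$, with opposite $B^- = ZU^-$, and
\item $F = o + \fa$ be the maximal flat of $A$, where $\fa$ is its Euclidean space of translations, and $\fa^+$ be the chamber determined by $B$.
\end{itemize}
We take $o$ to be a special point, and represent each $w \in W$ by an element of $G$ that fixes $o$. The group $Z$ acts on $F$ through a proper homomorphism $\tau \colon Z \to \fa$, and $\tau(A)$ is cocompact. For $\nu \ne 0$, let $\nu_\infty$ be the endpoint of the ray $o + t\nu$.

We regard a character $\psi$ of $\bA_v$ as the vector in $\fa$ with $\ip{\psi}{\tau(a)} = \log |\psi(a_v)|_v$ for $a \in A$. The roots of the tori $\bA_v$ are called \emph{local roots}. The stabilizer of $\nu_\infty$ is generated by $Z$ and the root groups of the local roots $\beta$ with $\ip{\beta}{\nu} \ge 0$. By convexity, an element $g$ of this stabilizer moves each point of the ray $o + t\nu$ by at most $d(o, go)$.

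In the same way, we regard a $Q$-character $\chi$ of $\PP$ (or, equivalently, of $\LL_\emptyset$) as the vector with $\ip{\chi}{\tau(a)} = \sum_{v \in S} \log |\chi(a_v)|_v$.

\begin{defn}
Let $\fr \subseteq \fa$ be the span of the $Q$-characters of $\PP$, and let $\nu \mapsto \bar\nu$ be the orthogonal projection to $\fr$. Restriction of characters identifies $\fr$ with $X^*(\RR) \otimes \real$, so $\Delta$ is a basis of $\fr$. Put
$$ \fr^+ = \{\, \lambda \in \fr \mid \ip{\alpha}{\lambda} \ge 0 \text{ for all } \alpha \in \Delta \,\}, \qquad \fr_I = \fr \cap I^\perp, \qquad \fr_I^+ = \fr_I \cap \fr^+ .$$
The \emph{rational} points of $\partial X$ are the points $g \lambda_\infty$ with $g \in \GG(Q)$ and $0 \ne \lambda \in \fr^+$.
\end{defn}

In the setting of the introduction, this agrees with Notation~\ref{IntroNot}, because the split and anisotropic parts of $\TT$ are orthogonal for the Killing form \cite[Lem.~2.8]{AM}. In general, the rational points are the boundary points of the ``$Q$-good'' flats of \cite{MW}.

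\begin{lem} \label{Roots} \
\begin{enumerate}
\item \label{Roots-W} Each element of the $Q$-Weyl group acts on $\fr$ as the restriction of an element of $W$. Hence the $Q$-roots form a root system in the Euclidean space $\fr$.
\item \label{Roots-proj} If $\beta$ is a local root, then $\bar\beta$ is a positive multiple of the restriction $\beta|_{\RR}$.
\item \label{Roots-face} The orthogonal projection to $\fr_I$ maps $\fr^+$ into $\fr_I^+$.
\end{enumerate}
\end{lem}

\begin{proof}
(\ref{Roots-W}) Let $n \in \GG(Q)$ normalize $\RR$. The maximal $Q_v$-split tori of $\LL_\emptyset$ are conjugate, so some element of $n L_\emptyset$ normalizes $A$. It acts on the characters of $\LL_\emptyset$ as $n$ does.

(\ref{Roots-proj}) Give $X^*(\TT) \otimes \real$ an inner product $(\ ,\ )$ that is invariant under the absolute Weyl group and the Galois group. Restriction to $\bA_v$ or to $\RR$ is identified with averaging over the local or global Galois group, and the induced inner products are invariant under the relative Weyl groups \cite[\S\S5--6]{BT}. A $Q$-character $\chi$ is Galois invariant, so $(\beta, \chi) = (\beta|_{\RR}, \chi)$. Changing one Weyl-invariant inner product to another multiplies the pairing with a given root by a positive constant. So the functionals $\ip{\beta}{\cdot\,}$ and $\ip{\beta|_{\RR}}{\cdot\,}$ on $\fr$ are positive multiples of each other.

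(\ref{Roots-face}) The projection of $\lambda \in \fr^+$ is its average over the group generated by the reflections in $I$. It is therefore obtained from $\lambda$ by subtracting a nonnegative combination of $I$. Distinct simple roots have nonpositive inner product, so the result is in $\fr_I^+$.
\end{proof}

By (\ref{Roots-proj}), we have $\fr^+ \subseteq \fa^+$, the group $P_I$ fixes $\lambda_\infty$ for all nonzero $\lambda \in \fr_I^+$, and the local roots of $L_I$ are those orthogonal to $\fr_I$. So the Weyl group $W_I$ of $A$ in $L_I$ is the pointwise stabilizer of $\fr_I$ in $W$.

\begin{notation} \label{eNot}
Let $\nu \in \fa$ and $I \subseteq \Delta$. We call $\nu$ \emph{$I$-dominant} if $\ip{\beta}{\nu} \ge 0$ for every positive local root $\beta$ of $L_I$. Put
\begin{align*}
e_I(\nu) &= \max \{\, \ip{\lambda}{\nu} \mid \lambda \in \fr_I^+, \ |\lambda| \le 1 \,\}, \\
e^I(\nu) &= \min \bigl( \{ e_\emptyset(\nu) \} \cup \{\, e_\alpha(\nu) \mid \alpha \in I \,\} \bigr), \\
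J(\nu, I) &= [\, e_I(\nu), \, e^I(\nu) \,] .
\end{align*}
Since $e_I(\nu)$ is the length of the nearest-point projection of $\nu$ to the cone $\fr_I^+$, we have $d_I(\nu)^2 + e_I(\nu)^2 = |\nu|^2$. Thus, for a unit vector $\nu$, the map $x \mapsto \sqrt{1 - x^2}$ takes $J(\nu,I)$ to the interval in Theorem~\ref{Main}.
\end{notation}

\begin{thm}[Waldspurger \cite{Waldspurger}] \label{Wald}
In any root system, every nonnegative combination of the positive roots (in particular, every dominant vector in the span of the roots) has the form $c - wc$, with $c$ in the open fundamental chamber and $w$ in the Weyl group.
\end{thm}

We will also need rational elements that approximate the translations of $F$. If $Q'/Q$ is a Galois extension of degree $n$ that splits $\TT$, then weak approximation for $\TT(Q')$, followed by the norm map, shows that the closure of $\TT(Q)$ in $T$ contains all $n$th powers. Hence $\tau(\TT(Q))$ spans $\fa$. So there is a subgroup of $\TT(Q)$ that $\tau$ maps isomorphically onto a lattice in $\fa$.

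\begin{notation} \label{aNot}
Fix such a subgroup. For each $\nu \in \fa$, choose $a_\nu$ in it with $\tau(a_\nu) = \nu + O(1)$, and with $a_0 = 1$.
\end{notation}

Each $a_\nu$ is the product of an element of $A$ and a bounded element of $Z$. So, in a representation of $\GG$ over $Q_v$, it multiplies the norm of a vector of weight $\psi$ by $\exp(\ip{\psi}{\nu} + O(1))$. Similarly, if $\nu$ ranges over $I$-dominant vectors, then the maps $b \mapsto a_\nu b a_\nu^{-1}$ on $B^- \cap L_I$ are equicontinuous at $1$, and are uniformly bounded on compact sets.

\subsection{Reduction theory}

Each $U$-orbit in $X$ meets $F$ exactly once, and the resulting retraction onto $F$ is $1$-Lipschitz. So we have a $1$-Lipschitz map
$$ H \colon X \to \fr, \qquad H \bigl( u(o + \nu) \bigr) = \bar\nu \quad \text{for $u \in U$ and $\nu \in \fa$}. $$
For each unit vector $\lambda \in \fr^+$, the function $\ip{\lambda}{H(\cdot)}$ is $h_{\lambda_\infty}$. Since $P$ fixes $\lambda_\infty$, and a continuous homomorphism $P \to \real$ is determined by its values on $A$, we have
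\begin{equation} \label{HEquiv}
H(pz) = H(po) + H(z) \quad \text{and} \quad \ip{\chi}{H(po)} = \sum_{v \in S} \log |\chi(p_v)|_v
\end{equation}
for all $p \in P$, $z \in X$, and $Q$-characters $\chi$ of $\PP$. In these terms, the main theorems of reduction theory are as follows.

\begin{thm}[Borel \cite{BorelAdele}, Behr \cite{Behr}, Harder \cite{Harder}; see also \cite{Springer}] \label{RedThy} \
\begin{enumerate}
\item \label{RedThy-cpct} The map $p \mapsto H(po)$ induces a proper map $(\Gamma \cap P) \backslash P \to \fr$.
\item \label{RedThy-cover} There are a finite set $\Theta \subset \GG(Q)$ and a constant $C$, such that
$$ X = \Gamma \, \Theta \cdot \{\, z \in X \mid \ip{\alpha}{H(z)} \ge -C \text{ for all } \alpha \in \Delta \,\} .$$
\end{enumerate}
\end{thm}

For $\alpha \in \Delta$, let $\hat\alpha = \Delta \smallsetminus \{\alpha\}$. Choose a $Q$-rational vector $x_\alpha \in \bigwedge \fg$ that spans the top exterior power of the Lie algebra $\fn_{\hat\alpha}$. Then $\PP_{\hat\alpha}$ acts on $x_\alpha$ by a character $\rho_\alpha$, and the vector $\rho_\alpha$ spans the ray $\fr_{\hat\alpha}^+$. Thus, the cone $\fr_I^+$ is spanned by the $\rho_\alpha$ with $\alpha \notin I$. Let $\|x\| = \prod_{v \in S} \|x_v\|_v$, using the maximum norms for a $Q$-basis. Since $P \backslash G$ is compact, \eqref{HEquiv} gives
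\begin{equation} \label{Height}
\ip{\rho_\alpha}{H(go)} = - \log \| g^{-1} x_\alpha \| + O(1) \qquad \text{for $g \in G$.}
\end{equation}

\begin{lem} \label{DLem}
For all $z \in X$:
\begin{enumerate}
\item \label{DLem-comm} $D(gz) = D(z) + O(1)$ for $g \in \GG(Q)$, where the constant depends only on the coset $\Gamma g$,
\item \label{DLem-bounds} $e_\emptyset(H(z)) - O(1) \le D(z) \le |H(z)| + O(1)$, and
\item \label{DLem-red} there exist $g \in \Gamma\Theta$ and $c \in \fr^+$, such that $z \approx g(o + c)$ and $D(z) = |c| + O(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
(\ref{DLem-comm}) The groups $\Gamma$ and $g^{-1} \Gamma g$ are commensurable, so $g^{-1} \Gamma o$ is at finite Hausdorff distance from $\Gamma o$.

(\ref{DLem-bounds}) The orbit $\Gamma x_\alpha$ is contained in a finitely generated $\mathcal{O}_S$-module, so the product formula bounds $\|\cdot\|$ away from $0$ on it. By \eqref{Height}, the $1$-Lipschitz function $e_\emptyset \circ H$ is bounded on $\Gamma o$. This gives the first inequality. For the second, choose $p \in P$ with $z \approx po$. The point $p a_{H(z)}^{-1} o$ is at distance $|H(z)| + O(1)$ from $z$. By \eqref{HEquiv} and Theorem~\ref{RedThy}(\ref{RedThy-cpct}), it is at bounded distance from $\Gamma o$.

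(\ref{DLem-red}) By Theorem~\ref{RedThy}(\ref{RedThy-cover}), we have $z \approx g_0 p o$, where $g_0 \in \Gamma\Theta$, $p \in P$, and $H(po) = c + O(1)$ for some $c \in \fr^+$. Apply Theorem~\ref{RedThy}(\ref{RedThy-cpct}) to the finitely many groups $g_0^{-1} \Gamma g_0$. It yields $p a_c^{-1} = \gamma \omega$, with $\gamma \in g_0^{-1} \Gamma g_0$ and with $\omega$ in a fixed compact subset of $P$. Since $\omega(o + c) \approx o + c$, we may take $g = g_0 \gamma$. The value of $D(z)$ now comes from (\ref{DLem-comm}) and (\ref{DLem-bounds}).
\end{proof}

A pair $(g,c)$ as in (\ref{DLem-red}) will be called a \emph{reduction} of $z$.

\begin{lem} \label{Growth}
Let $q \in P_I$ and $\nu \in \fa$.
\begin{enumerate}
\item \label{Growth-up} If $\nu$ is $I$-dominant, then, for all $\lambda \in \fr^+$ with $|\lambda| \le 1$,
$$ \ip{\lambda}{H(q(o + \nu))} \le \ip{\lambda}{\nu} + D(qo) + O(1) .$$
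\item \label{Growth-low} $D(q(o + \nu)) \ge e_I(\nu) - d(o, qo) - O(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
(\ref{Growth-up}) Let $\alpha \in \Delta$. The line through $x_\alpha$ is $B$-invariant, and the big cell of $\LL_I$ is Zariski dense. So every $\bA_v$-weight that occurs in $q_v^{-1} x_\alpha$ is the weight of $x_\alpha$ minus a sum of positive local roots of $L_I$. Since $\nu$ is $I$-dominant, it follows that
$$ \log \| a_\nu^{-1} q^{-1} x_\alpha \| \ge \log \| q^{-1} x_\alpha \| - \ip{\rho_\alpha}{\nu} - O(1) .$$
Using \eqref{Height}, and taking nonnegative combinations of the $\rho_\alpha$, we obtain
\begin{equation} \label{GrowthEq}
\ip{\lambda}{H(q(o + \nu))} \le \ip{\lambda}{\nu} + \ip{\lambda}{H(qo)} + O(1) .
\end{equation}
Now apply Lemma~\ref{DLem}(\ref{DLem-bounds}) to $qo$.

(\ref{Growth-low}) If $\alpha \notin I$, then each $q_v^{-1} x_\alpha$ is a multiple of $x_\alpha$. So, for $\lambda \in \fr_I^+$ with $|\lambda| \le 1$, and for arbitrary $\nu$, the two sides of \eqref{GrowthEq} differ by $O(1)$. Apply Lemma~\ref{DLem}(\ref{DLem-bounds}) to $q(o + \nu)$, and note that $|H(qo)| \le d(o,qo)$.
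\end{proof}

The next lemma is a standard uniqueness property of reductions.

\begin{lem} \label{Wall}
Let $(g,c)$ and $(g',c')$ be reductions of two points at distance at most $1$, and let $\alpha \in \Delta$. If $\ip{\alpha}{c}$ exceeds a certain constant, then $(g')^{-1} g \in \PP_{\hat\alpha}(Q)$.
\end{lem}

\begin{proof}
Let $k = (g')^{-1} g \in \Theta^{-1} \Gamma \Theta$. Then $b = a_{c'}^{-1} k a_c$ is in a fixed compact subset of $G$. Let $x$ belong to a fixed $Q$-basis of $\fn_{\hat\alpha}$. If $\ip{\alpha}{c}$ is large, then Lemma~\ref{Roots}(\ref{Roots-proj}) shows that $\Ad(b a_c^{-1}) x$ is small at every place in $S$. The same lemma shows that $\Ad(a_{c'})$ has bounded norm on $\fg / \fn_\emptyset$. So the image of $\Ad(k) x = \Ad(a_{c'} b a_c^{-1}) x$ in $\fg/\fn_\emptyset$ is small at every place in $S$. This image lies in a fixed finitely generated $\mathcal{O}_S$-module, so it is $0$.

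Thus $\Ad(k) \fn_{\hat\alpha} \subseteq \fn_\emptyset$. The parabolic subgroups $\PP$ and $k \PP_{\hat\alpha} k^{-1}$ have a maximal torus in common, and a root of this torus belongs to either group if and only if its negative does not belong to the unipotent radical of that group. Hence $\PP \subseteq k \PP_{\hat\alpha} k^{-1}$. Conjugate parabolic subgroups that contain $\PP$ are equal, and $\PP_{\hat\alpha}$ is its own normalizer, so $k \in \PP_{\hat\alpha}(Q)$.
\end{proof}

\begin{lem}[cf.\ \cite{Hattori, MW}] \label{RatZero}
If $\xi$ is rational, then $h_\xi$ is bounded above on $\Gamma o$, and $\delta(\xi) = 0$ and $e(\xi) = 1$.
\end{lem}

\begin{proof}
After replacing $\Gamma$ with a $\GG(Q)$-conjugate, we may assume $\xi = \lambda_\infty$ for a unit vector $\lambda \in \fr^+$. Lemma~\ref{DLem}(\ref{DLem-bounds}) gives $h_\xi \le D + O(1)$. So $h_\xi$ is bounded above on $\Gamma o$, and $e(\xi) = 1$. By Theorem~\ref{RedThy}(\ref{RedThy-cpct}), the group $\Gamma \cap P$ preserves $h_\xi$, and it is infinite because $N_\emptyset$ is not compact. Hence $\delta(\xi) = 0$.
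\end{proof}

\section{Slow escape is equivalent to deep penetration of horoballs} \label{TransferSect}

G.\,Tomanov and B.\,Weiss \cite{TW}, extending an argument of G.\,A.\,Margulis, proved in the arithmetic case that every maximal flat comes within a fixed distance of $\Gamma o$. We need to know that this happens almost as near to a given point of the flat as it possibly could.

\begin{lem} \label{FlatLem}
If $z$ is a point of a maximal flat $F'$, then there is some $y \in F'$, such that $D(y) = O(1)$ and $d(z,y) \le D(z) + O(1)$.
\end{lem}

\begin{proof}
Choose $k \in G$ with $F' = kF$ and $z \approx ko$, and let $(g,c)$ be a reduction of $z$. Then $k = g a_c b$, where $b$ is in a fixed compact set. By the Bruhat decomposition, the open sets $U B^- w^{-1}$, for $w \in W$, cover $G$. So we may write $bw = u b^-$, with $w \in W$, $u \in U$, and $b^-$ in a fixed compact subset of $B^-$. Let
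$$ y = k w a_c^{-1} o = g \, (a_c u a_c^{-1}) \, (a_c b^- a_c^{-1}) \, o .$$
Then $y \in F'$ and $d(z,y) = |c| + O(1) = D(z) + O(1)$. The element $a_c b^- a_c^{-1}$ is bounded, since $c \in \fa^+$. So $g^{-1} y$ is at bounded distance from $Uo$, where $H$ vanishes. Lemma~\ref{DLem} now gives $D(y) = O(1)$.
\end{proof}

\begin{prop} \label{TransferProp}
Let $\xi \in \partial X$.
\begin{enumerate}
\item \label{TransferProp-a} Suppose $0 \le \ell < 1$, and $f_\xi(t) \le \ell t + O(1)$ for an unbounded set of times $t$. If $F'$ is a maximal flat with $\xi \in \partial F'$, then some bounded neighborhood of $F'$ contains infinitely many points $\gamma o$ with
$$ h_\xi(\gamma o) \ge \sqrt{1 - \ell^2} \ d(o, \gamma o) - O(1) .$$
\item \label{TransferProp-b} If $e(\xi) < 1$, then $\delta(\xi) = \sqrt{1 - e(\xi)^2}$.
\end{enumerate}
\end{prop}

\begin{proof}
(\ref{TransferProp-a}) The constants may depend on $\xi$ and $F'$, so we may assume that the basepoint is in $F'$. For each of the given times $t$, apply Lemma~\ref{FlatLem} to $r_\xi(t)$, and move the resulting point a bounded distance toward $r_\xi(t)$. This gives $y \in F'$ with $D(y) = O(1)$ and $d(y, r_\xi(t)) \le \ell t$. In the Euclidean space $F'$, the angle at $o$ between $y$ and $\xi$ is then at most $\arcsin \ell$. So $h_\xi(y) \ge \sqrt{1 - \ell^2} \, d(o,y)$. Also, $d(o,y) \ge (1 - \ell) t$ is unbounded. Replace each $y$ with a nearest point of $\Gamma o$.

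(\ref{TransferProp-b}) Letting $\ell$ decrease to $e(\xi)$ in (\ref{TransferProp-a}) gives $\delta(\xi) \ge \sqrt{1 - e(\xi)^2} > 0$. For the reverse inequality, let $y \in X$. By the $\mathrm{CAT}(0)$ inequality, the function $\varphi(t) = d(y, r_\xi(t))^2 - t^2$ is convex. Since $\varphi(t)/t \to -2 h_\xi(y)$, this implies
$$ d(y, r_\xi(t))^2 \le d(o,y)^2 - 2t \, h_\xi(y) + t^2 \qquad \text{for all $t \ge 0$.} $$
Let $0 < \sigma < \delta(\xi)$. There are points $y \in \Gamma o$, arbitrarily far from $o$, with $h_\xi(y) \ge \sigma \, d(o,y)$. At the time $t = d(o,y)/\sigma$, the displayed inequality gives $f_\xi(t)^2 \le (1 - \sigma^2) t^2$. Hence $e(\xi)^2 \le 1 - \sigma^2$.
\end{proof}

\section{The escape rate lies in one of finitely many intervals} \label{UpperSect}

\begin{prop} \label{Upper}
Let $\xi$ have type $\mu$. There exist $I \subseteq \Delta$ and $\nu \in W\mu$, such that
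\begin{enumerate}
\item \label{Upper-pos} $\xi = g q \nu_\infty$, for some $g \in \GG(Q)$ and $q \in P_I$,
\item \label{Upper-low} $f_\xi(t) \ge e_I(\nu) \, t - O(1)$ for all $t \ge 0$, and
\item \label{Upper-up} $f_\xi(t) \le e^I(\nu) \, t + O(1)$ for an unbounded set of times $t$,
\end{enumerate}
with constants that depend on $\xi$. In particular, $e(\xi) \in J(\nu, I)$. If $\xi$ is not rational, then $e^I(\nu) < 1$.
\end{prop}

\begin{proof}
For each $t \ge 0$, choose a reduction $(g_t, c_t)$ of $r_\xi(t)$. Let
$$ I = \{\, \alpha \in \Delta \mid \liminf\nolimits_{t \to \infty} \ip{\alpha}{c_t} < \infty \,\} .$$
Since $\PP_I = \bigcap_{\alpha \notin I} \PP_{\hat\alpha}$, Lemma~\ref{Wall} shows that the coset $g_t \PP_I(Q)$ is eventually constant. Call it $g \PP_I(Q)$. By the Bruhat decomposition, $g^{-1} \xi = b \, (w\mu)_\infty$ for some $b \in B$ and $w \in W$. Write $w \mu = w' \nu$, where $w' \in W_I$ and $\nu$ is $I$-dominant. Then (\ref{Upper-pos}) holds with $q = b w'$, so
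$$ r_\xi(t) \approx g q (o + t\nu) .$$
Now (\ref{Upper-low}) follows from Lemmas \ref{DLem}(\ref{DLem-comm}) and~\ref{Growth}(\ref{Growth-low}).

For large $t$, the element $q_t = g_t^{-1} g q$ is in $P_I$, and $o + c_t \approx q_t(o + t\nu)$. Since $g_t \in \Gamma\Theta$, Lemma~\ref{DLem}(\ref{DLem-comm}) shows that $D(q_t o) = D(gqo) + O(1)$ is bounded. So Lemma~\ref{Growth}(\ref{Growth-up}) gives
$$ \ip{\lambda}{c_t} \le t \, \ip{\lambda}{\nu} + O(1) \qquad \text{for all $\lambda \in \fr^+$ with $|\lambda| \le 1$.} $$
Thus $e_K(c_t) \le e_K(\nu) \, t + O(1)$ for every $K \subseteq \Delta$. Choose $K$ to be either $\emptyset$ or a one-element subset of $I$, with $e_K(\nu) = e^I(\nu)$. By the definition of $I$, the distance from $c_t$ to $\fr_K^+$ is bounded on an unbounded set of times. At those times,
$$ f_\xi(t) = |c_t| + O(1) = e_K(c_t) + O(1) \le e^I(\nu) \, t + O(1) .$$
This proves (\ref{Upper-up}).

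Finally, if $e^I(\nu) = 1$, then the unit vector $\nu$ is in $\fr^+$, and is in $\fr_\alpha^+$ for every $\alpha \in I$. So $\nu \in \fr_I^+$, which implies that $q$ fixes $\nu_\infty$. Then $\xi = g \nu_\infty$ is rational.
\end{proof}

The next lemma discards the pairs $(\nu, I)$ that are redundant.

\begin{lem} \label{Dominant}
Every interval $J(\nu, I)$ is contained in an interval $J(\nu', I')$, such that $\nu' \in W\nu$, $\nu'$ is $I'$-dominant, and $\bar\nu' \in \fr^+$.
\end{lem}

\begin{proof}
Adding a nonnegative combination of $I$ to $\bar\nu$ does not change $e_I(\nu)$, and does not decrease any $e_K(\nu)$. So it can only enlarge $J(\nu, I)$.

Let $\rho = \sum_{\alpha \in \Delta} \rho_\alpha$. Among the pairs $(\nu', I')$ with $\nu' \in W\nu$ and $J(\nu', I') \supseteq J(\nu, I)$, choose one that maximizes $\ip{\rho}{\nu'}$. The $I'$-dominant element of $W_{I'} \nu'$ is the sum of $\nu'$ and a nonnegative combination of positive local roots of $L_{I'}$. By Lemma~\ref{Roots}(\ref{Roots-proj}) and the first paragraph, we may therefore assume $\nu'$ is $I'$-dominant.

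Suppose $\ip{\alpha}{\nu'} < 0$ for some $\alpha \in \Delta$. If $\lambda \in \fr^+$, then its projection to $\fr_\alpha$ is a vector $\lambda - n\alpha \in \fr_\alpha^+$ with $n \ge 0$. This vector is no longer than $\lambda$, and its inner product with $\nu'$ is no smaller. Hence $e_\alpha(\nu') = e_\emptyset(\nu')$, so $J(\nu', I' \cup \{\alpha\}) \supseteq J(\nu', I')$. By Lemma~\ref{Roots}(\ref{Roots-W}), some $w \in W$ restricts to the reflection in $\alpha$ on $\fr$. Replacing $\nu'$ with $w \nu'$ adds a positive multiple of $\alpha$ to $\bar\nu'$. So $J(w\nu', I' \cup \{\alpha\}) \supseteq J(\nu', I')$ and $\ip{\rho}{w\nu'} > \ip{\rho}{\nu'}$. This contradicts the maximality.
\end{proof}

\section{Every point of these intervals is an escape rate} \label{ExistSect}

\begin{prop} \label{Exist}
Suppose
\begin{itemize}
\item $\nu$ is an $I$-dominant unit vector with $\bar\nu \in \fr^+$, and
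\item $\ell \in J(\nu, I)$.
\end{itemize}
Then there is some $\xi \in G \nu_\infty$ with $e(\xi) = \ell$.
\end{prop}

By Lemma~\ref{DLem}(\ref{DLem-bounds}), we have
\begin{equation} \label{Straight}
f_{\nu_\infty}(t) = e_\emptyset(\nu) \, t + O(1) .
\end{equation}
This settles the case $I = \emptyset$, so we assume $I \ne \emptyset$. For $s > 0$ and $\xi \in \partial X$, let
$$ m_s(\xi) = \inf_{t \ge s} f_\xi(t)/t .$$
For $g \in \GG(Q)$, the rays $r_{g\xi}$ and $g r_\xi$ stay within $d(o, go)$ of each other. So Lemma~\ref{DLem}(\ref{DLem-comm}) provides a constant $C_g$, such that
\begin{equation} \label{Slow}
| m_s(g\xi) - m_s(\xi) | \le C_g / s \qquad \text{for all $\xi \in \partial X$ and $s > 0$.}
\end{equation}
This estimate takes the place of continuity in the following intermediate-value argument.

\begin{lem} \label{Key}
Let $\mathcal{R} = \LL_I(Q) \, \nu_\infty$, and suppose $\eta \in \mathcal{R}$ and $\epsilon > 0$. If $s$ is sufficiently large, then every neighborhood of $\eta$ contains a point $\xi \in \mathcal{R}$ with $|m_s(\xi) - \ell| < \epsilon$.
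\end{lem}

\begin{proof}
By \eqref{Slow}, it suffices to treat $\eta = \nu_\infty$. Let $U_I$, $U_I^-$, $B_I$, and $B_I^-$ be the intersections of $L_I$ with $U$, $U^-$, $B$, and $B^-$. Since $\nu$ is $I$-dominant, $B_I$ fixes $\eta$.

Apply Theorem~\ref{Wald} to the local roots of $L_I$. It lets us write
$$ \nu = \nu_0 + c - wc ,$$
where $\nu_0$ is fixed by $W_I$, the vector $c$ is $I$-dominant, and $w \in W_I$. By Lemma~\ref{Roots}(\ref{Roots-W}), each $\alpha \in I$ is sent to $-\alpha$ by an element of $W_I$. So $\nu_0 \perp I$, which means $\bar\nu_0 \in \fr_I$. Since $c - wc \perp \fr_I$, the vector $\bar\nu_0$ is the projection of $\bar\nu$ to $\fr_I$. Lemma~\ref{Roots}(\ref{Roots-face}) therefore gives
\begin{equation} \label{nuZero}
|\bar\nu_0| = e_I(\nu) \le \ell .
\end{equation}

Let $b_k = a_{kc} \in \TT(Q)$, for $k = 0, 1, 2, \ldots$. By Notation~\ref{aNot}, the quotients $b_{k+1} b_k^{-1}$ take only finitely many values. So \eqref{Straight} and \eqref{Slow} show that, for all sufficiently large $s$,
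\begin{equation} \label{sLarge}
m_s(\eta) > \ell - \epsilon, \quad \text{and} \quad |m_s(b_{k+1} \xi) - m_s(b_k \xi)| < \epsilon \text{ for all $k$ and $\xi$.}
\end{equation}
Fix such an $s$, and a neighborhood $\Omega$ of $\eta$. Since $c$ is $I$-dominant, there is an open neighborhood $V$ of $1$ in $U_I^-$, such that $b_k V b_k^{-1} \eta \subseteq \Omega$ for all $k$. Note that $V B_I$ is open in $L_I$.

\smallskip
\emph{Step 1. The set
$$ E = \{\, q \in \LL_I(Q) \cap V B_I \mid m_s(q\eta) > \ell - \epsilon \,\} $$
is Zariski dense in $\LL_I$.}
We have $1 \in E$. Fix $q \in E$ and $\alpha \in I$. By Lemmas \ref{DLem}(\ref{DLem-comm}) and~\ref{Growth}(\ref{Growth-low}),
$$ f_{qx\eta}(t) \ge e_\alpha(\nu) \, t - O(1) \ge \ell t - O(1), $$
uniformly for $x$ in a compact neighborhood of $1$ in $L_\alpha$. So there is some $s' > s$ with $m_{s'}(qx\eta) > \ell - \epsilon$ for all of these $x$. The minimum of $f_{qx\eta}(t)/t$ over $t \in [s,s']$ is a continuous function of $x$, and exceeds $\ell - \epsilon$ at $x = 1$. Hence $qx \in E$ for all $x \in \LL_\alpha(Q)$ that are sufficiently near $1$ in $L_\alpha$.

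These elements $x$ are Zariski dense in $\LL_\alpha$. Indeed, $\LL_\alpha$ is unirational over $Q$ \cite[Thm.~18.2]{BorelLAG}, so there is a dominant $Q$-rational map from an affine space to $\LL_\alpha$ that sends $0$ to $1$. The $Q$-points of the affine space that are near $0$ at all places in $S$ are Zariski dense, by weak approximation.

It follows that the Zariski closure of $E$ is invariant under right multiplication by $\LL_\alpha$, for every $\alpha \in I$. These groups generate $\LL_I$, so Step 1 is complete.

\smallskip
\emph{Step 2. There exist $q \in E$ and $u \in V$, such that $q \in u B_I$ and $uw \in U_I B_I^-$.}
At each place $v \in S$, the Zariski closure of the Bruhat cell $U_I^- w B_I^-$ contains $1$, so this cell meets the big cell $U_I B_I^-$. The condition on the $v$-component of $u$ is therefore a nonempty Zariski-open condition on $q$. The elements of $E$ that violate it do not form a Zariski-dense set. Since $S$ is finite and $\LL_I$ is irreducible, Step 1 provides an element of $E$ that satisfies the condition at every place.

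\smallskip
\emph{Step 3. The points $\xi_k = b_k q \eta$ are in $\mathcal{R} \cap \Omega$, and $m_s(\xi_k) < \ell + \epsilon$ for large $k$.}
Let $u_k = b_k u b_k^{-1}$. Then $\xi_k = u_k \eta \in \Omega$, and $\xi_k \in \mathcal{R}$ because $\TT \subseteq \LL_I$. Write $uw = n b^-$, with $n \in U_I$ and $b^- \in B_I^-$. The sequence $u_k$ is bounded. Also, $b^-$ has bounded displacement along the ray $o + t(\nu_0 - c)$, because $c - \nu_0$ is $I$-dominant. So, with errors that are bounded independently of $k$,
\begin{align*}
r_{\xi_k}(k) &\approx b_k u b_k^{-1} (o + k\nu)
\approx b_k u \, (o + k\nu_0 - k \, wc)
= b_k n b^- \bigl( o + k(\nu_0 - c) \bigr) \\
&\approx b_k n \bigl( o + k(\nu_0 - c) \bigr)
\approx (b_k n b_k^{-1}) (o + k \nu_0) .
\end{align*}
The value of $H$ at the last point is $k \bar\nu_0$. Hence Lemma~\ref{DLem}(\ref{DLem-bounds}) and \eqref{nuZero} give $f_{\xi_k}(k) \le \ell k + O(1)$. This completes Step 3.

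\smallskip
Now let $k$ be the least index with $m_s(\xi_k) < \ell + \epsilon$. Then $m_s(\xi_k) > \ell - \epsilon$. (If $k = 0$, this is because $q \in E$. If $k > 0$, it follows from \eqref{sLarge}.) So we may take $\xi = \xi_k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Exist}]
We construct times $s_n$, compact sets $\Omega_1 \supseteq \Omega_2 \supseteq \cdots$ in $\partial X$, and points $\xi_n \in \mathcal{R}$ in the interior of $\Omega_n$, with $|m_{s_n}(\xi_n) - \ell| < 1/n$. Lemma~\ref{Key} starts the construction, with $\Omega_1 = \partial X$.

Given the $n$th stage, choose $s_{n+1} > s_n + 1$ so large that Lemma~\ref{Key} holds with $\eta = \xi_n$, $\epsilon = 1/(n+1)$, and $s = s_{n+1}$, and also so large that $\xi = \xi_n$ satisfies
\begin{equation} \label{Window}
\Bigl| \, \min_{s_n \le t \le s_{n+1}} f_\xi(t)/t \, - \, \ell \, \Bigr| < 1/n .
\end{equation}
This is an open condition on $\xi$, so it holds on a compact neighborhood $\Omega_{n+1} \subseteq \Omega_n$ of $\xi_n$. The lemma provides $\xi_{n+1}$ in the interior of $\Omega_{n+1}$.

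Let $\xi$ be an accumulation point of $\{\xi_n\}$. It belongs to the compact set $G\nu_\infty$, and satisfies \eqref{Window} for every $n$. Therefore $e(\xi) = \ell$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Main} and~\ref{Transfer}]
If $\xi$ is rational, then $\delta(\xi) = 0$ and $e(\xi) = 1$, by Lemma~\ref{RatZero}. If not, then $e(\xi) < 1$ by Proposition~\ref{Upper}, so Proposition~\ref{TransferProp}(\ref{TransferProp-b}) gives $\delta(\xi) = \sqrt{1 - e(\xi)^2} > 0$. This proves Theorem~\ref{Transfer} and the first assertion of Theorem~\ref{Main}.

By Proposition~\ref{Upper}, Lemma~\ref{Dominant}, and Proposition~\ref{Exist}, the set of values of $e$ on the points of type $\mu$ is the union of the intervals $J(\nu, I)$ with $\nu \in W\mu$ and $I \subseteq \Delta$, and it suffices to use those with $\bar\nu \in \fr^+$. Applying $x \mapsto \sqrt{1 - x^2}$ yields the rest of Theorem~\ref{Main} (see Notation~\ref{eNot}).
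\end{proof}

\begin{proof}[Proof of Corollary~\ref{Dirichlet}]
Take $\nu$ and $I$ from Proposition~\ref{Upper}, and let $\ell = e^I(\nu) < 1$. Then $\sqrt{1 - \ell^2}$ is a positive element of the union in Theorem~\ref{Main}, so it is at least $\kappa(\mu)$. Now combine Propositions \ref{Upper}(\ref{Upper-up}) and~\ref{TransferProp}(\ref{TransferProp-a}). The constant is best possible because Theorem~\ref{Main} provides a point of type $\mu$ with $\delta(\xi) = \kappa(\mu)$, and this point is not rational.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Split}]
The only element of $W\mu \cap \fr^+$ is $\mu$. By Lemma~\ref{Roots}(\ref{Roots-face}), we have $d_I(\mu) = \dist(\mu, \fr_I) = |\mu^I|$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Tits}]
Let $\xi$ have type $\mu$. For each $g \in \GG(Q)$, write $g^{-1} \xi = q \, (\nu_g)_\infty$, with $q \in P$ and $\nu_g \in W\mu$. For a unit vector $\lambda \in \fr^+$, the element $q$ fixes $\lambda_\infty$, so the Tits angle between $\xi$ and $g \lambda_\infty$ has cosine $\ip{\lambda}{\nu_g}$. Therefore $\cos \theta(\xi) = \max_g e_\emptyset(\nu_g)$. By Lemmas \ref{DLem}(\ref{DLem-comm}) and~\ref{Growth}(\ref{Growth-low}), this is at most $e(\xi)$. So $\delta(\xi) \le \sin\theta(\xi)$.

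If $|\Delta| \le 1$, then the interval in Proposition~\ref{Upper} is a single point, so $e(\xi) = e_I(\nu)$. Since $P_I$ fixes the endpoints of the rays in $\fr_I^+$, part (\ref{Upper-pos}) of that proposition gives $e_I(\nu) \le \cos\theta(\xi)$. So equality holds.

If $|\Delta| \ge 2$, take $\mu$ in the relative interior of $\fr^+$. Then $e_\alpha(\mu) > 0$ for every $\alpha$, so $J(\mu, \Delta)$ has positive length. Thus $\delta$ takes infinitely many values on the points of type $\mu$, whereas the first paragraph shows that $\theta$ takes only finitely many.
\end{proof}

\section{Non-arithmetic lattices} \label{NonarithSect}

Now let $\Gamma \backslash X$ be any finite-volume locally symmetric space of noncompact type. By the Margulis Arithmeticity Theorem \cite{Margulis}, we may pass to a finite cover and assume it is a product $\prod_{i=0}^n \Gamma_i \backslash X_i$, where $\Gamma_0$ is arithmetic and the other factors have rank one.

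\begin{defn}
For $i \ge 1$, let $\fr_i = 0$ if $\Gamma_i$ is cocompact. Otherwise, let $\fr_i$ be the line $\fa_i$, with one simple root. Put $\fr = \bigoplus_{i=0}^n \fr_i$, and let $\Delta$ be the union of the sets of simple roots. A point $\xi \in \partial X$ of type $\mu = (\mu_i)$ has a component $\xi_i \in \partial X_i$ for each $i$ with $\mu_i \ne 0$. We say $\xi$ is \emph{rational} if all its components are rational, where the rational points of a rank-one factor are its cusp points. (These are the boundary points of the $\Gamma$-split flats of \cite[\S5]{AM}.)
\end{defn}

\begin{lem} \label{RankOne}
Suppose $X$ has rank one, and $\Gamma$ is not cocompact. Then Lemma~\ref{FlatLem} holds. Furthermore, up to bounded error, the functions $f_\xi$ are precisely the functions $t \mapsto \dist(t, E)$, where $0 \in E \subseteq [0,\infty)$. The set $E$ is bounded if and only if $\xi$ is a cusp point.
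\end{lem}

\begin{proof}
There is a $\Gamma$-invariant family of disjoint horoballs, based at the cusp points, with cocompact complement \cite{GR}. Up to bounded error, $D(z)$ is the depth of $z$ in these horoballs. By hyperbolicity, on any geodesic line through a point $z$ of a horoball, the depth decreases at unit speed, up to bounded error, in one of the two directions from $z$. This proves Lemma~\ref{FlatLem}. It follows that $f_\xi$ has the stated form, with $E = \{\, t \mid f_\xi(t) \le C \,\}$ for a large constant $C$. This set is bounded exactly when $r_\xi$ eventually stays in one of the horoballs.

Conversely, let $E$ be given. We may replace it with a maximal $R$-separated subset $0 = t_0 < t_1 < \cdots$, where $R$ is a large constant. Fix a cusp point $\eta$, and $\sigma \in \Gamma$ with $\sigma\eta \ne \eta$. The stabilizer $\Gamma_\eta$ acts cocompactly on the horosphere through $o$, which is connected and unbounded. So, starting with $g_0 = 1$, we may inductively choose $\gamma_k \in \Gamma_\eta$ with
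$$ d(o, \gamma_k o) = t_k - d(o, g_{k-1} o) + O(1), \qquad \text{and put } g_k = g_{k-1} \gamma_k \sigma .$$
The Gromov product of $g_{k-1} o$ and $g_{k+1} o$ at $g_k o$ equals that of $\sigma^{-1} \gamma_k^{-1} o$ and $\gamma_{k+1} \sigma o$ at $o$. When the steps are long, these two points are near the distinct boundary points $\sigma^{-1}\eta$ and $\eta$, so this product is bounded independently of $R$. For large $R$, the local-to-global principle for broken geodesics in a hyperbolic space therefore shows, by induction, that each step has length at least $R - O(1)$, and that
$$ d(o, g_k o) = d(o, g_{k-1} o) + d(o, \gamma_k o) + O(1) = t_k + O(1), $$
with constants independent of $k$ and $R$. It also shows that $g_k o \approx r_\xi(t_k)$, where $\xi = \lim g_k o$. (If there is a last time $t_k$, let $\xi = g_k \eta$ instead.)

Between the times $t_{k-1}$ and $t_k$, the ray $r_\xi$ stays near a $\Gamma$-translate of the segment $[o, \gamma_k o]$. Both ends of this segment are on the same horosphere at $\eta$. So, along the segment, $D$ is the distance to the nearer end, up to bounded error. If there is a last time $t_k$, then after it the ray goes straight into a cusp. Hence $f_\xi(t) = \dist(t,E) + O(1)$.
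\end{proof}

\begin{prop}
Theorems \ref{Main} and~\ref{Transfer} and Corollary~\ref{Dirichlet} hold for every finite-volume locally symmetric space of noncompact type.
\end{prop}

\begin{proof}
Replace each noncompact factor $\Gamma_i \backslash X_i$ with $i \ge 1$ by the modular surface, and each compact one by a compact arithmetic surface. The result is an arithmetic space $\Gamma' \backslash X'$ with the same $\fa$, $W$, and $\fr^+$. We have
$$ f_\xi(t)^2 = \sum\nolimits_i f_{\xi_i} \bigl( |\mu_i| \, t \bigr)^2 .$$
So Lemma~\ref{RankOne} shows that for each $\xi \in \partial X$ there is some $\xi' \in \partial X'$ of the same type with $f_{\xi'} = f_\xi + O(1)$, and conversely. Moreover, $\xi$ and $\xi'$ can be taken to be both rational or both not rational. Hence the set of escape rates of each type, and the bound in Proposition~\ref{Upper}(\ref{Upper-up}), carry over from $X'$ to $X$.

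Lemmas \ref{RatZero} and~\ref{FlatLem} hold in each factor, and therefore hold in the product. Proposition~\ref{TransferProp} used only Lemma~\ref{FlatLem} and the $\mathrm{CAT}(0)$ inequality. So the three results follow, by the deductions at the end of Section~\ref{ExistSect}.
\end{proof}

\end{document}
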